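# A short proof that Suzuki groups give flag-transitive geometries with trialities and no dualities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leemans, Stokes and Tranchida proved that $\mathrm{Sz}(2^{3k})$, for $k$ odd, is the automorphism group of a thin, residually connected, flag-transitive geometry of type $(5,5,5)$ with trialities and no dualities. We give a short proof. We label involutions by vectors, so that a product of two involutions has order 5 exactly when the two vectors have symplectic product 1. The generators are then found by rescaling one vector, and flag-transitivity follows by looking at one product of two involutions.

## 1. Introduction

In an incidence system of rank three, a *flag* is a set of pairwise incident elements, and a *chamber* is a flag with one element of each type. The system is a *geometry* if every flag lies in a chamber. It is *thin* if every flag of size two lies in exactly two chambers. It is *residually connected* if its incidence graph, and that of the residue of each element, is connected. It has *type $(5,5,5)$* if the residue of each element is a pentagon, so that its diagram is a triangle with all edges labelled 5.

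A *correlation* is an automorphism of the incidence graph that permutes the three type classes. The correlations of $\Gamma$ form the group $\mathrm{Cor}(\Gamma)$, and the type-preserving ones form $\mathrm{Aut}(\Gamma)$. The geometry is *flag-transitive* if $\mathrm{Aut}(\Gamma)$ is transitive on chambers. A *duality* is a correlation of order 2 that transposes two types. A *triality* is a correlation of order 3 that permutes the types cyclically.

**Theorem** (Leemans–Stokes–Tranchida [8, Theorem 3.16]). *Let $q=2^{3k}$ with $k\ge1$ odd. There is a thin, residually connected, flag-transitive geometry $\Gamma$ of type $(5,5,5)$ with*
$$\mathrm{Aut}(\Gamma)\cong \mathrm{Sz}(q),\qquad \mathrm{Cor}(\Gamma)\cong \mathrm{Sz}(q)\rtimes C_3 .$$
*It admits trialities but no dualities.*

### Previous work

Leemans [6] classified the thin flag-transitive geometries of $\mathrm{Sz}(8)$ by computer. The theorem above gave the first infinite family of flag-transitive geometries with trialities and no dualities. Later constructions [3, 4, 7] use other groups, and the only proof of the theorem that I know is the one in [8]. Numbering refers to its arXiv version.

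That proof has twelve auxiliary results. It finds three involutions using a non-conjugacy lemma from Lüneburg's book *Translation Planes* and the number of conjugacy classes of elements of odd order. It builds a chamber system from triangles of subsets of the Suzuki–Tits ovoid, and proves residual connectedness by a case analysis. It then applies the correspondence between chamber systems and geometries.

### What is new

The contribution is a simpler proof of the full statement, in three lemmas.

1. The condition that a product has order 5 becomes the equation $B(u,v)=1$ (Lemma 1). The three involutions are found by extracting one root in $\mathbb F_q^*$. Lüneburg's lemma and the count of conjugacy classes are not needed.
2. Generation follows from an orbit count and the fact that $3\nmid|\mathrm{Sz}(q)|$ (Lemma 2). This also supplies a necessary choice of base point that is missing from the arXiv version of [8]; see Section 5.
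3. Flag-transitivity reduces to one product of two involutions, whose order is 1, 2 or 5 (Lemma 3). Each case takes a few lines.

We use no chamber systems, no triangles in the ovoid, and no theorem of incidence geometry. The only results quoted are the classical facts about Suzuki groups in Section 2. The deepest of them, the list of subgroups and the outer automorphism group, are also used in [8].

## 2. Classical facts about Suzuki groups

Let $F=\mathbb F_q$, and let $\theta$ be the automorphism of $F$ with $(x^\theta)^\theta=x^2$. Matrices act on the right on row vectors. The standard basis of $F^4$ is $e_1,\dots,e_4$, and $[v]$ is the projective point spanned by $v$. For $a,b\in F$ and $\lambda\in F^*$ put
$$
S(a,b)=\begin{pmatrix}1&0&0&0\\ a&1&0&0\\ a^{\theta+1}+b&a^\theta&1&0\\ a^{\theta+2}+ab+b^\theta&b&a&1\end{pmatrix},\qquad
T=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix},
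$$
and $D(\lambda)=\mathrm{diag}(\lambda,\lambda^{\theta-1},\lambda^{1-\theta},\lambda^{-1})$. These matrices generate $G=\mathrm{Sz}(q)$. They preserve the alternating form
$$B(u,v)=u_1v_4+u_2v_3+u_3v_2+u_4v_1 .$$
The $S(a,b)$ form a group $Q$, whose centre consists of the $S(0,b)$. The Suzuki–Tits ovoid is
$$\mathcal O=\{[e_1]\}\cup\{[e_4S(a,b)] : a,b\in F\}.$$
Thus $Q$ fixes $[e_1]$ and acts regularly on the other $q^2$ points.

The following facts are due to Suzuki [9]; in particular, (S4) follows from his Theorems 9 and 10. They are collected in [5, §§2 and 3.2].

**(S1)** $G$ is simple, its order is prime to 3, and $\mathrm{Out}(G)$ has odd order.

**(S2)** $G$ is 2-transitive on $\mathcal O$, and only the identity fixes three points. The stabiliser of $[e_1]$ consists of the products $S(a,b)D(\lambda)$.

**(S3)** If $E\subseteq F$ is a subfield of order $s\ge2$, then $G(E):=G\cap \mathrm{GL}_4(E)$ is $\mathrm{Sz}(s)$, of order $s^2(s-1)(s^2+1)$. It preserves the set $\mathcal O(E)$ of the $s^2+1$ points of $\mathcal O$ defined over $E$.

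**(S4)** Every subgroup of $G$ fixes a point of $\mathcal O$, or has a cyclic normal subgroup of index dividing 4, or is conjugate in $G$ to $G(E)$ for some subfield $E$.

Put $r=2^k$, so that $q=r^3$. Let $\tau:x\mapsto x^r$ be the automorphism of $F$ of order 3, with fixed field $K=\mathbb F_r$. We apply $\tau$ entrywise to vectors and matrices. It commutes with $\theta$, so it preserves $G$ and $\mathcal O$. Its fixed sets there are $G(K)$ and $\mathcal O(K)$.

## 3. Three lemmas

Let $\Omega$ be the set of nonzero vectors $v$ with $[v]\in\mathcal O$. Since $e_1S(a,b)D(\lambda)=\lambda e_1$, fact (S2) shows that $G$ is transitive on $\Omega$, and that the stabiliser of the vector $e_1$ is $Q$. The involution $S(0,1)$ is central in $Q$. So we can attach an involution $\sigma_v$ to each $v\in\Omega$ by the rule
$$\sigma_{e_1g}=g^{-1}S(0,1)\,g\qquad(g\in G).$$
By construction $\sigma_{vg}=g^{-1}\sigma_vg$ and $\sigma_{v^\tau}=(\sigma_v)^\tau$, and $[v]$ is the only point of $\mathcal O$ fixed by $\sigma_v$.

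**Lemma 1.** *Let $u,v\in\Omega$.*

*(a) $\sigma_u$ and $\sigma_v$ commute $\iff [u]=[v]\iff B(u,v)=0$.*

*(b) $\sigma_u\sigma_v$ has order $5\iff B(u,v)=1$.*

*Proof.* We have $\sigma_{\lambda e_1}=D(\lambda)^{-1}S(0,1)D(\lambda)=S(0,\lambda^\theta)$ and $\sigma_{e_4}=TS(0,1)T$.

If $[u]=[v]$, we may assume that this point is $[e_1]$. Then $\sigma_u$ and $\sigma_v$ commute, their product has order at most 2, and $B(u,v)=0$.

If $[u]\ne[v]$, then by 2-transitivity, followed by a suitable diagonal element, we may assume that $u=\lambda e_1$ and $v=e_4$. Then $B(u,v)=\lambda\neq0$ and
$$
M:=\sigma_u\sigma_v=
\begin{pmatrix}1&0&0&0\\0&1&0&0\\ \lambda^\theta&0&1&0\\ \lambda^2&\lambda^\theta&0&1\end{pmatrix}
\begin{pmatrix}1&0&1&1\\0&1&0&1\\0&0&1&0\\0&0&0&1\end{pmatrix},
\qquad \operatorname{tr}M=\lambda^2 .
$$
If $M^2=1$, all four eigenvalues would be 1 and the trace would be 0. So $\sigma_u$ and $\sigma_v$ do not commute.

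If $M$ has order 5, its trace is a sum of fifth roots of unity. It therefore lies in $\mathbb F_{16}\cap F=\mathbb F_2$, and $\lambda=1$. Conversely, if $\lambda=1$, then $M$ maps
$$1000\mapsto1011\mapsto1101\mapsto0001\mapsto1111\mapsto1000 .$$
These five vectors span $F^4$, so $M$ has order 5. ∎

**Lemma 2.** *There is $v\in\Omega$ such that the involutions $\rho_0=\sigma_v$, $\rho_1=\rho_0^{\,\tau}$, $\rho_2=\rho_1^{\,\tau}$ generate $G$, and $\rho_i\rho_j$ has order 5 for all $i\neq j$.*

*Proof.* **Choosing a point.** For a subfield $E\subseteq F$, let $X_E$ be the set of points of $\mathcal O(E)$ moved by $\tau$. If $X_E$ is nonempty, then $|E|=s^3$ with $s=|E\cap K|$, and
$$|X_E|=s^6-s^2=(s+1)\,|G(E\cap K)| .$$
An element of $G(E\cap K)$ fixing $P\in X_E$ also fixes $P^\tau$ and $P^{\tau^2}$, so it is trivial by (S2). Hence $G(E\cap K)$ has exactly $s+1$ orbits on $X_E$.

In particular, $G(K)$ has $2^k+1$ orbits on $X_F$, and at most $s+1$ of them meet $X_E$. If $E\neq F$, then $s=2^d$ for a proper divisor $d$ of the odd number $k$. So $d\le k-2$, and $d$ determines $E$. Now
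$$\sum_{1\le d\le k-2}(2^d+1)\le\sum_{1\le d\le k-2}2^{d+1}<2^k .$$
We can therefore choose $P\in X_F$ *whose $G(K)$-orbit does not meet $\mathcal O(E)$ for any proper subfield $E$.*

**Rescaling.** Write $P=[v]$. By Lemma 1(a), $B(v,v^\tau)\ne0$. Replacing $v$ by $\mu v$ multiplies this number by $\mu^{r+1}$. Since $r+1$ is odd and $q-1\equiv-2 \pmod{r+1}$, the map $\mu\mapsto\mu^{r+1}$ permutes $F^*$. So we may assume that $B(v,v^\tau)=1$. By Lemma 1(b), $\rho_0\rho_1$ has order 5. Applying $\tau$, so do $\rho_1\rho_2$ and $\rho_2\rho_0$.

**Generation.** Let $H=\langle\rho_0,\rho_1,\rho_2\rangle$. Then $\tau$ induces an automorphism of $H$ of order 3. We apply (S4).

The group $H$ fixes no point of $\mathcal O$, because $\rho_0$ fixes only $P$ and $\rho_1$ fixes only $P^\tau$.

Suppose $H$ has a cyclic normal subgroup of index dividing 4. That subgroup contains all elements of order 5, so $\rho_0\rho_2$ is a power of $\rho_0\rho_1$. Then $H$ is dihedral of order 10 and $|\mathrm{Aut}(H)|=20$, which is not divisible by 3. This is a contradiction.

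Thus $gHg^{-1}=G(E)$ for some subfield $E$ and some $g\in G$. The elements $g$ satisfying this equation form a coset of $N_G(H)$, so their number is prime to 3. They are permuted by $\tau$, because $H$ and $G(E)$ are $\tau$-invariant. Hence $\tau$ fixes one of them, and we may take $g\in G(K)$.

The involution $g\rho_0g^{-1}\in G(E)$ fixes a point of $\mathcal O(E)$, since that set has odd size. Its only fixed point is $Pg^{-1}$. By the choice of $P$ we get $E=F$, so $H=G$. ∎

Fix these involutions. For $\{i,j,l\}=\{0,1,2\}$, let $H_i=\langle\rho_j,\rho_l\rangle$, a dihedral group of order 10. Any two distinct involutions of $H_i$ are conjugate, generate $H_i$, and have product of order 5.

The groups $H_j$ and $H_l$ are distinct, because together they generate $G$. Both contain $\langle\rho_i\rangle$ with prime index. Hence
$$H_j\cap H_l=\langle\rho_i\rangle,\qquad H_0\cap H_1\cap H_2=1. \tag{1}$$

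**Lemma 3.** *If right cosets $C_0,C_1,C_2$ of $H_0,H_1,H_2$ meet pairwise, then they have a common element.*

*Proof.* Translating, we may assume that $C_0=H_0$ and $C_1=H_1$. Take $h\in C_2\cap H_0$. Then $\rho_1h\in C_2\cap H_0$ too, and one of $h$ and $\rho_1h$ is an involution. Call it $x$. In the same way, $C_2\cap H_1$ contains an involution $y$. Now $xy=xy^{-1}\in H_2$, so $xy$ has order 1, 2 or 5.

*Order 1.* Then $x=y$ is a common element.

*Order 2.* Then $x$ and $y$ are distinct and commute, so $x\notin H_1$ and $y\notin H_0$. In particular neither equals $\rho_2$, so $x\rho_2$ and $y\rho_2$ have order 5. Write $\rho_2=\sigma_w$, and write its conjugates $x,y$ as $\sigma_u,\sigma_{u'}$. By Lemma 1, $u'$ is a multiple of $u$ and $B(u,w)=B(u',w)=1$. So $u'=u$ and $x=y$, a contradiction.

*Order 5.* The subgroup $\langle xy\rangle$ is normal in $H_2$ and is normalised by $x$. If $x\ne\rho_1$, it is normalised by $\langle x,\rho_1\rangle=H_0$ as well, hence by $G$, contradicting simplicity. So $x=\rho_1\in H_2$. Then $C_2=H_2$, and $1$ is a common element. ∎

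## 4. Proof of the theorem

Let the elements of type $i$ of $\Gamma$ be the right cosets of $H_i$ in $G$. Two cosets are incident when they meet. The group $G$ acts on $\Gamma$ by right multiplication.

**Flag-transitivity.** The members of any flag have a common element $g$. For flags of size three this is Lemma 3, and for smaller flags it holds by definition. So every flag lies in a chamber $\{H_0g,H_1g,H_2g\}$, and by (1) this chamber determines $g$. Thus $\Gamma$ is a geometry, and $G$ acts regularly on its chambers.

From now on we identify chambers with elements of $G$. The chambers containing a given coset are then exactly the members of that coset. In particular, $\mathrm{Cor}(\Gamma)$ acts faithfully on chambers.

**Residues.** By (1), the flag $\{H_jg,H_lg\}$ lies in exactly two chambers, $g$ and $\rho_ig$. So $\Gamma$ is thin. It is connected because the $\rho_i$ generate $G$.

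In the residue of $H_ig$, the edges of the incidence graph correspond to the ten chambers
$$g,\quad \rho_jg,\quad \rho_l\rho_jg,\quad \rho_j\rho_l\rho_jg,\quad\dots$$
Each vertex lies on exactly two edges, and two edges share a vertex exactly when they are consecutive in this cyclic list. So this graph is a 10-cycle and the residue is a pentagon. Hence $\Gamma$ is residually connected and has type $(5,5,5)$.

**Correlations.** Let $A$ be the stabiliser of the chamber $1$ in $\mathrm{Cor}(\Gamma)$, so that $\mathrm{Cor}(\Gamma)=GA$. Let $\alpha\in A$ induce the permutation $\pi$ on types. Since $\rho_ig$ is the only chamber differing from $g$ just in type $i$, we have $\alpha(\rho_ig)=\rho_{\pi(i)}\alpha(g)$. By induction,
$$\alpha(\rho_{i_1}\cdots\rho_{i_n})=\rho_{\pi(i_1)}\cdots\rho_{\pi(i_n)} .$$
So $\alpha$ is an automorphism of the group $G$, and it is determined by $\pi$. Therefore $A$ embeds in $S_3$, $\mathrm{Aut}(\Gamma)=G$, and $\mathrm{Cor}(\Gamma)=G\rtimes A$.

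The map $H_ig\mapsto H_{i+1}g^\tau$, with indices modulo 3, is a triality in $A$. So $A$ is $C_3$ or $S_3$. Suppose $A\cong S_3$. Then $A$ is generated by automorphisms of $G$ of order 2, and these are inner because $|\mathrm{Out}(G)|$ is odd. This gives $S_3\le\mathrm{Inn}(G)\cong G$, contradicting $3\nmid|G|$.

Hence $A\cong C_3$ and $\mathrm{Cor}(\Gamma)\cong\mathrm{Sz}(q)\rtimes C_3$. No correlation transposes two types, so $\Gamma$ has no dualities. ∎

## 5. Remarks and credit

**The point $P$ must be chosen.** Theorem 3.2 of the arXiv version of [8] asserts generation for every point $P$ moved by $\tau$, provided $\langle\rho_0\rho_1\rangle$ is not $\tau$-invariant. This fails for $q=2^{15}$. There $\tau$ has order 3 on $\mathbb F_8$, so it moves every $P\in\mathcal O(\mathbb F_8)\setminus\mathcal O(\mathbb F_2)$. For such a point the rescaling in Lemma 2 takes place in $\mathbb F_8$, so $H\le\mathrm{Sz}(8)$. The proviso still holds, since $H$ is not dihedral of order 10. The orbit count in Lemma 2 avoids such points, and the statement of the main theorem is unaffected.

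**Sources of ideas.** From [8] I have kept the use of three involutions permuted by a field automorphism, and the passage from correlations to automorphisms of $G$. The last section of [8] notes that $\Gamma$ can be defined directly by cosets, following Tits, but relies on the earlier case analysis for flag-transitivity. The order 2 and order 5 cases of Lemma 3 are short counterparts of the "proper triangle" and normaliser arguments in [8].

The trace computation in Lemma 1, and its link with elements of order 5, are known from work on recognising Suzuki groups [1, 2]. The graph on $\Omega$ defined by $B(u,v)=1$ is a vector description, in the style of Mathon's graphs, of a coset graph studied by Tsiovkina [10]. The semiregularity used in Lemma 2 is a special case of a lemma in [5], and the fixed-coset argument there is the simplest case of Glauberman's lemma on coprime action.
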